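\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\bibpunct[, ]{(}{)}{,}{a}{}{,}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{condU}{Condition U}
\newtheorem*{condD}{Condition D}
\def\E{\mathbb{E}}
\def\ls{\lambda^*}
\def\ee{\mathsf{e}}
\allowdisplaybreaks

\begin{document}
\title{Total Variation Approximation of Systems with\\ Rapidly Changing Arrival Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
An arrival process whose rate fluctuates rapidly is known to be close, in the sense of weak convergence, to a constant rate Poisson process. We determine exactly when this approximation holds in total variation, and hence uniformly over all bounded performance measures. For an arbitrary simple point process, two conditions are together necessary and sufficient: a law of large numbers that is uniform over Borel sets, and a one-sided Poisson domination. The second is automatic for uniformly integrable intensities, but it cannot be replaced by agreement with any finite number of Poisson moment measures. Under it, we compute the limiting distance for all stationary and periodic arrival processes with a deterministic long-run rate. We also give two-sided error bounds with optimal exponents for bounded intensities. For Markov-modulated arrivals, we find the exact first order error and the time horizon on which the approximation breaks down.
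\end{abstract}

\section{Introduction}
Demand for a service often varies on a time scale much shorter than the one on which the system responds. A modeler would then like to discard the variation and work with a Poisson process having the average rate. \citet{ZHG} justify this step by speeding up a fixed counting process $N$ by the factor $1/\epsilon$ and retaining each arrival with probability $\epsilon$, so that an intensity $\lambda(s)$ becomes $\lambda(s/\epsilon)$. Their main theorem states that the resulting process $N_\epsilon$ converges weakly to a Poisson process $N_0$ of rate $\ls$ whenever the compensator of $N$ grows at the deterministic rate $\ls$. By the thinning theorem of \citet{Kal}, weak convergence is in fact equivalent to $N(T)/T\Rightarrow\ls$. Weak convergence, however, concerns only continuous performance measures, and only one of them at a time.

Convergence in total variation (tv) removes both restrictions. The compensator bounds of \citet{Br} and \citet{KLS} control the tv distance by the $L^1$ distance between intensities. For an oscillating intensity this is small only after one passes to the intensity of $N_\epsilon$ in its own filtration, which is a separate filtering problem for each $\epsilon$. When the rate is driven by a finite Markov chain, \citet{DK} show that the tv distance is of order $\epsilon$ and find its first order term. Stein's method gives upper bounds for thinnings of processes that have densities; see \citet{BB} and \citet{Sch}. These results leave open which features of a general $N$ decide whether tv convergence takes place.

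In this paper, we answer that question with no hypothesis on $N$ beyond simplicity. When $N$ has a uniformly integrable intensity, the answer is that the law of large numbers for $[0,T]$ must hold uniformly over the Borel subsets of $[0,T]$. No mixing, Markov, or doubly stochastic structure is needed. For stationary or periodic intensities, the only obstruction is a hidden periodicity. For example, a system fed by a rapidly fluctuating stationary Hawkes process is asymptotically indistinguishable from its Poisson counterpart. A system with a daily cycle remains distinguishable, although each fixed bounded performance measure, continuous or not, still converges.

Our results also correct Theorem 2 of \citet{ZHG}, which asserts a positive limiting tv distance for geometrically ergodic Markov modulation. The proof there takes the absolute value of the likelihood ratio before averaging over the modulating process $X$. It therefore evaluates the distance between the laws of $(X,N_\epsilon)$ and $(X,N_0)$. For the arrivals alone, the limit is zero. (We refer throughout to the July 2018 preprint, and have not compared it with the text of the 2021 journal version.)

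The paper proceeds as follows. Section 2 proves the characterization (Theorem 1) and shows that neither of its two conditions can be dropped. Section 3 evaluates the limiting distance for stationary and periodic arrivals (Theorem 2). Section 4 gives rates, first for bounded intensities (Theorem 3) and then for Markov modulation over all time horizons (Theorem 4).

\section{Total Variation Convergence to a Constant Rate Poisson Process}
Let $N$ be a simple, locally finite point process with arrival epochs $0<\tau_1<\tau_2<\cdots$. Write $N(B)$ for the number of arrivals in a Borel set $B$, and $N(t)=N([0,t])$. For $0<\epsilon\le1$, retain each arrival independently with probability $\epsilon$ and move it from $\tau_i$ to $\epsilon\tau_i$. The result is $N_\epsilon$. Let $N_0$ be a Poisson process of rate $\ls\in(0,\infty)$, and put
\[
d_\epsilon(t)=\sup_A\big|P(N_\epsilon|_{[0,t]}\in A)-P(N_0|_{[0,t]}\in A)\big|.
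\]
Throughout, $T=t/\epsilon$, $|B|$ is Lebesgue measure, and $\|\cdot\|$ is the total mass norm of a signed measure. We write $\mu(F)=\int F\,d\mu$, and $\mu^k$ for the $k$-fold product of $\mu$.

The hypothesis of \citet{ZHG} implies the following, by Lenglart's inequality.
\begin{assumption}
$N(T)/T\Rightarrow\ls$ as $T\to\infty$.
\end{assumption}
Our first condition strengthens Assumption 1. The sets in it are deterministic.
\begin{condU}
For each $\delta>0$, $\ \sup_{B\subset[0,T]}P\big(\big|N(B)-\ls|B|\big|>\delta T\big)\to0$ as $T\to\infty$.
\end{condU}
Call a point process \emph{$K$-bounded} if, for every $k\ge1$, its $k$th factorial moment measure is at most $K^k$ times Lebesgue measure. This is the Ruelle bound of statistical mechanics. Any sub-process of a rate $K$ Poisson process satisfies it. Our second condition asks for such a bound after a small fraction of the arrivals has been deleted.
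\begin{condD}
For each $\delta>0$ there is $K<\infty$ with the following property. For every $t\ge1$ and all sufficiently small $\epsilon$, the restriction of $N_\epsilon$ to $[0,t]$ can be split, possibly using additional randomization, as $N'+N''$, where $N'$ is $K$-bounded and $P(N''(t)>\delta t)\le\delta$.
\end{condD}
Condition D holds if $N$ itself is $K$-bounded. It also holds whenever $N$ has a uniformly integrable intensity (Corollary 1).

\begin{theorem}
For any simple point process $N$, the following are equivalent:
\begin{enumerate}
\item[(i)] $d_\epsilon(t)\to0$ as $\epsilon\downarrow0$ for some $t>0$;
\item[(ii)] $d_\epsilon(t)\to0$ as $\epsilon\downarrow0$ for every $t>0$;
\item[(iii)] Conditions U and D hold.
\end{enumerate}
\end{theorem}

In essence, Condition U says that two sampled arrivals are nearly independent and uniform, and we must deduce the same for $k$ arrivals. A passage from pairwise to $k$-wise independence is known for spin systems with a finite alphabet \citep{BC}. Our use of a small subsample as a summary is borrowed from sampling arguments for the cut norm \citep{AFKK}. The difficulty here is that the empirical distribution of the arrivals is singular. Lemma 2 is what overcomes it.

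Let $\ell$ be Lebesgue measure on $[0,1]$. Let $\mu_T$ be the empirical distribution of $\{\tau_i/T:\tau_i\le T\}$, and let $\hat\mu$ be that of the retained points among these. The empirical distribution of an empty set is taken to be $\ell$. Set $\Delta_k(T)=\frac12\|\E\mu_T^k-\ell^k\|$, with $\Delta_0=0$. We write $o_*(1)$ for a quantity $q(T,t)$ with $\lim_{t\to\infty}\limsup_{T\to\infty}|q(T,t)|=0$, where $\epsilon=t/T$.

\begin{lemma}
Suppose Assumption 1 holds.
\begin{enumerate}
\item[(a)] For fixed $t$, $\ d_\epsilon(t)-\sum_kP(N_0(t)=k)\Delta_k(T)\to0$ as $\epsilon\downarrow0$.
\item[(b)] For fixed $j$, $\ \E|\hat\mu^j(H)-\mu_T^j(H)|=o_*(1)$, uniformly over random functions $H:[0,1]^j\to[-1,1]$ such that $(H,N)$ is independent of the retention variables.
\end{enumerate}
\end{lemma}
\begin{proof}
Given $N$, the count $N_\epsilon(t)$ is binomial. Its tv distance from $N_0(t)$ is at most $\epsilon^2N(T)+|\epsilon N(T)-\ls t|$, which tends to $0$ in probability. Given also that $N_\epsilon(t)=k$, the retained points form a sample without replacement, which is within tv distance $k^2/N(T)$ of an iid sample from $\mu_T$. Since $\E\mu_T^k$ is symmetric, forgetting the order of the sample does not change its distance from $\ell^k$. This proves (a).

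For (b), condition on $H$, $N$, and $N_\epsilon(t)=n\ge1$. Take $i$ iid draws from $\hat\mu$, or from $\mu_T$. They are distinct with probability at least $1-i^2/(2n)$, and in that case they are uniform over the $i$-tuples of distinct arrivals. Hence the conditional mean of $\hat\mu^i$ is within $2i^2/n$ of $\mu_T^i$ in norm. Taking $i=j$ and $i=2j$ bounds the conditional second moment of $\hat\mu^j(H)-\mu_T^j(H)$ by $12j^2/n$. Finally, $N_\epsilon(t)\Rightarrow N_0(t)$, which is large when $t$ is large.
\end{proof}

The next lemma says that a small set cannot contain many arrivals, even if the set is chosen after looking at a few of them.
\begin{lemma}
Let $\eta$ be a $Kt$-bounded point process on $[0,1]$, let $\delta>0$, and put $\gamma=\delta/(e^2K)$. Let $r\ge0$, and let $B(y)\subset[0,1]$, $y\in[0,1]^r$, be a jointly measurable family of sets. Outside an event of probability at most $(r+Kt)^re^{-\delta t}$, every $y$ with $|B(y)|\le\gamma$ whose coordinates are points of $\eta$ satisfies $\eta(B(y))\le\delta t+r$.
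\end{lemma}
\begin{proof}
Let $m=\lceil\delta t\rceil$. If $y$ violates the conclusion, then $B(y)$ contains $m$ points of $\eta$ other than the coordinates of $y$. Fix the pattern of equalities among these coordinates, with $j$ distinct values, say. The expected number of pairs consisting of such a $y$ and such an $m$-set is at most
\[
(Kt)^j\frac{(Kt\gamma)^m}{m!}\le(Kt)^j\Big(\frac{eKt\gamma}{m}\Big)^m\le(Kt)^je^{-\delta t}.
\]
Each coordinate either is new or repeats one of fewer than $r$ earlier ones. So the sum of $(Kt)^j$ over all patterns is at most $(r+Kt)^r$.
\end{proof}

For use in Section 3, we allow a random comparison measure in the main lemma.
\begin{lemma}
Suppose Assumption 1 and Condition D hold. Let $\nu_T$ be random probability measures on $[0,1]$, defined on the same space as $N$, whose densities $p_T$ satisfy
\[
\lim_{L\to\infty}\limsup_{T\to\infty}\E\int_0^1(p_T-L)^+dx=0.
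\]
Put $u_k(T)=\sup_F\E|\mu_T^k(F)-\nu_T^k(F)|$, the supremum being over deterministic Borel $F:[0,1]^k\to[-1,1]$. If $u_1(T)\to0$, then $u_k(T)\to0$ for every $k$.
\end{lemma}
\begin{proof}
Assume that $u_k(T)\to0$, and let $F:[0,1]^{k+1}\to[-1,1]$. We drop the subscript $T$ and write $F_x=F(x,\cdot)$. All estimates are uniform in $F$, and $C$ depends only on $k$ and $\ls$.

\emph{Step 1: truncation.} Fix $0<\delta<\min(1,\ls/4)$. Take $K\ge1$ from Condition D, and let $\gamma=\delta/(e^2K)$. Choose $L$ with $\limsup_T\E\int(p_T-L)^+dx\le\delta^2$, and an integer $r$ with $\sqrt{2/r}\le\gamma\delta^2$. These constants are fixed before $T$ and $t$ grow.

Let $\nu'$ have density $\min(p_T,L)+\int(p_T-L)^+dx$, which is at most $L+1$. Then $\E\|\nu-\nu'\|\le2\delta^2+o_*(1)$. Generate the splitting $N'+N''$ from its conditional law given $N_\epsilon$. Let $\mu'$ be the empirical distribution of $N'$, rescaled to $[0,1]$. The event
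\[
\Omega_0=\{N_\epsilon(t)\ge\ls t/2,\ N''(t)\le\delta t,\ \|\nu-\nu'\|\le2\delta\}
\]
has probability at least $1-2\delta-o_*(1)$. On it, $N'(t)\ge\ls t/4$ and $\|\hat\mu-\mu'\|\le4\delta/\ls$.

\emph{Step 2: reduction to $N'$.} Define
\[
Z(x)=\mu^k(F_x)-\nu^k(F_x),\quad \hat Z(x)=\hat\mu^k(F_x)-\nu^k(F_x),\quad Z'(x)=\mu'^k(F_x)-\nu'^k(F_x).
\]
These are bounded by $2$. On $\Omega_0$ we have $\sup_x|Z'(x)-\hat Z(x)|\le c\delta$, where $c=k(2+4/\ls)$. Now
\[
\mu^{k+1}(F)-\nu^{k+1}(F)=\int Z\,d\mu+\int(\mu-\nu)(F(\cdot,y))\,\nu^k(dy).
\]
Replacing $\nu^k$ by $\nu'^k$ shows that the last term has mean absolute value at most $(L+1)^ku_1(T)+2k\E\|\nu-\nu'\|$. Lemma 1(b), applied to $F$ and to $x\mapsto\nu^k(F_x)$, gives $\E|\int Z\,d\mu-\int\hat Z\,d\hat\mu|=o_*(1)$. Therefore
\begin{equation}\label{red}
\E|\mu^{k+1}(F)-\nu^{k+1}(F)|\le\E\int|Z'|\,d\mu'+C\delta+o_*(1).
\end{equation}
The induction hypothesis and Lemma 1(b) also give
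\begin{equation}\label{leb}
\E\int_0^1|\hat Z(x)|\,dx=o_*(1).
\end{equation}

\emph{Step 3: from Lebesgue measure to $\mu'$.} Given everything so far, draw independently $Y_1,\dots,Y_r$ from $\mu'^k$ and $W_1,\dots,W_r$ from $\nu'^k$. Put
\[
H(x;y,w)=\frac1r\sum_{i=1}^r\big(F(x,y_i)-F(x,w_i)\big),\qquad B(y,w)=\{x:|H(x;y,w)|>(c+1)\delta\}.
\]
For each $x$, the variable $H(x)=H(x;Y,W)$ has conditional mean $Z'(x)$ and conditional variance at most $2/r$. Hence
\begin{equation}\label{samp}
\E\int|H-Z'|\,dx\le\gamma\delta^2,\qquad\E\int|H-Z'|\,d\mu'\le\gamma\delta^2.
\end{equation}
On $\Omega_0$, the set $B(Y,W)$ is contained in $\{|H-Z'|+|\hat Z|>\delta\}$. By \eqref{leb}, \eqref{samp}, and Markov's inequality,
\[
P\big(\Omega_0,\ |B(Y,W)|>\gamma\big)\le\delta+o_*(1).
\]
For fixed $w$, let $\Omega_w$ be the exceptional event of Lemma 2 for the rescaled $N'$ and the family $B(\cdot,w)$, which has $kr$ coordinates. Given $N'$, the vector $W$ has a density bounded by $(L+1)^{kr}$. Thus
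\[
P(\Omega_W)\le(L+1)^{kr}(kr+Kt)^{kr}e^{-\delta t}=o_*(1).
\]
On $\Omega_0$, the coordinates of $Y$ are points of the rescaled $N'$. So, outside an event of probability $3\delta+o_*(1)$,
\[
\mu'(B(Y,W))\le\frac{\delta t+kr}{\ls t/4}.
\]
Since $|H|\le2$, it follows that $\E\int|H|\,d\mu'\le C\delta+o_*(1)$. By \eqref{samp} and \eqref{red}, $u_{k+1}(T)\le C\delta+o_*(1)$. The left side does not involve $t$, and $\delta$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem 1]
Suppose (iii) holds. Condition U contains Assumption 1 and gives $\sup_B\E|\mu_T(B)-\ell(B)|\to0$. Writing a bounded function as an integral of indicators, we get $u_1(T)\to0$ for $\nu_T=\ell$. Lemma 3 yields $2\Delta_k(T)\le u_k(T)\to0$ for all $k$, and (ii) follows from Lemma 1(a). Clearly (ii) implies (i).

Suppose (i) holds. For $B\subset[0,T]$, put $V=(1-\epsilon/2)^{N(B)}$ and $b=\ls\epsilon|B|$. The values of the generating function of $N_\epsilon(\epsilon B)$ at $1/2$ and $\epsilon/4$ are $\E V$ and $\E V^2$. These are therefore within $d_\epsilon(t)$ of $e^{-b/2}$ and $e^{-b(1-\epsilon/4)}$, respectively. Consequently,
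\begin{equation}\label{lower}
\E(V-e^{-b/2})^2\le3d_\epsilon(t)+\epsilon\ls t/4.
\end{equation}
As $0\le b\le\ls t$, this gives Condition U. Lemma 1(a) now applies and forces $\Delta_k(T)\to0$ for all $k$, so (ii) holds. Finally, couple $N_\epsilon$ and $N_0$ maximally on $[0,t]$. Let $N'=N_\epsilon$ if they agree, and $N'=0$ otherwise. Then $N'$ is a sub-process of $N_0$ and $P(N''\ne0)\le d_\epsilon(t)$. So Condition D holds with $K=\ls$.
\end{proof}

Suppose now that $N$ has a predictable intensity $\lambda$ with respect to some filtration. Put $\lambda_c=\lambda-\ls$, $M(ds)=N(ds)-\lambda(s)ds$, and
\[
\rho(T)=\sup_{B\subset[0,T]}\E\Big|\frac1T\int_B\lambda_c(s)\,ds\Big|.
\]
\begin{corollary}
If $\lim_{K\to\infty}\limsup_{T\to\infty}T^{-1}\int_0^T\E(\lambda(s)-K)^+ds=0$, then Condition D holds, and $d_\epsilon(t)\to0$ if and only if $\rho(T)\to0$. For bounded $\lambda$, this is equivalent to
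\[
\kappa(T)\triangleq\frac1{T^2}\int_0^T\!\!\int_0^T|\E\lambda_c(s)\lambda_c(u)|\,ds\,du\to0.
\]
\end{corollary}
\begin{proof}
Assign a retained arrival with original epoch $s$ to $N'$ with probability $q(s)=\min(1,K/\lambda(s))$. For $F\ge0$, the expected sum of $F$ over increasing $k$-tuples of points of $N'$ is
\[
\E\sum_{i_1<\dots<i_k}F(\epsilon\tau_{i_1},\dots,\epsilon\tau_{i_k})\prod_{j=1}^k\epsilon q(\tau_{i_j}).
\]
Apply the identity $\E\int H\,dN=\E\int H\lambda\,ds$, for predictable $H\ge0$, to the last coordinate, and use $q\lambda\le K$. Repeating this for each earlier coordinate shows that $N'$ is $K$-bounded. Also $\E N''(t)=\epsilon\int_0^T\E(\lambda-K)^+ds\le\delta^2t$ for suitable $K$ and large $T$. Markov's inequality gives Condition D.

Next, $\E M(B)^2=O(T)$ and $T^{-1}\int_B\lambda\,ds\le K+T^{-1}\int_0^T(\lambda-K)^+ds$, uniformly in $B\subset[0,T]$. So Condition U is equivalent to $\rho(T)\to0$. The Cauchy--Schwarz inequality gives $\rho^2\le\kappa$. Fixing $s$ and splitting $[0,T]$ according to the sign of $\E\lambda_c(s)\lambda_c(u)$ gives $\kappa\le2\|\lambda_c\|_\infty\rho$.
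\end{proof}

Even when Condition U fails, the performance measure need not be continuous.
\begin{corollary}
Under Assumption 1 and Condition D, $\E h(N_\epsilon)\to\E h(N_0)$ for every bounded measurable function $h$ of the path on $[0,t]$.
\end{corollary}
\begin{proof}
We may take $t\ge1$. Condition D with $\delta<1/t$ gives, for small $\epsilon$ and every event $A$,
\[
P(N_\epsilon\in A)\le\delta+P(N'\in A)\le\delta+e^{\ls t}\,\E\big[(K/\ls)^{N_0(t)};N_0\in A\big].
\]
By Lusin's theorem, $h$ agrees with a continuous function having the same bound outside a set $A$ with $P(N_0\in A)$ arbitrarily small. Now use the weak convergence of $N_\epsilon$ to $N_0$.
\end{proof}

A non-constant deterministic periodic intensity satisfies Condition D but not Condition U. One might hope that Condition U alone, or some higher order version of it, suffices for Theorem 1. It does not, even for stationary processes.

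\medskip\noindent\textbf{Example.} \emph{For each $k\ge2$ there is a stationary simple point process that satisfies Condition U, has the same first $k$ factorial moment measures as $N_0$, and has $\liminf_{\epsilon\downarrow0}d_\epsilon(t)\ge P(N_0(t)>k)>0$.}

We use the polynomial construction of $k$-wise independent variables \citep{Jo}. Give the intervals $[n,n+1)$, $n\ge0$, iid Poisson$(\ls)$ numbers of arrivals, labeled $j=0,1,\dots$ interval by interval. Let $q(j)=\sum_{l<k}V_lj^l$, with the $V_l$ iid uniform on $[0,1)$. Place arrival $j$ at offset $q(j)\bmod1$ within its interval. A nonsingular integer matrix preserves the uniform law on the torus, so any $k$ offsets are iid uniform. This gives the moment measures, and Chebyshev's inequality gives Condition U. Shifting the labels does not change the joint law of the offsets. Hence moving the time origin to an independent uniform point of $[0,1)$ makes the process stationary, and it preserves the moment measures.

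For any $k+1$ labels $j_i$, there are integers $c_i$, not all zero, with $\sum_ic_ij_i^l=0$ for $0\le l<k$. The corresponding epochs $s_i$ satisfy $\sum_ic_is_i\in\mathbb Z$. Almost surely, the points of a Poisson process satisfy no such relation. Thus $d_\epsilon(t)\ge P(N_\epsilon(t)>k)\to P(N_0(t)>k)$.

\section{The Limiting Distance for Stationary and Periodic Arrivals}
We now evaluate the limit of $d_\epsilon(t)$ for a class that includes stationary processes, deterministic time-of-day effects, and combinations of the two.
\begin{assumption}
Assumption 1 holds, and $(N(1+s)-N(1):s\ge0)$ has the same law as $N$.
\end{assumption}
By the ergodic theorem, $\E N(1)=\ls$ and $N(T)/T\to\ls$ in $L^1$. Work on the canonical space of $N$, and let $U$ be the isometry induced by the unit shift. By the mean ergodic theorem \citep{Kr}, the limit
\[
\mathsf P_\theta Y=\lim_{n\to\infty}\frac1n\sum_{j<n}e^{-i\theta j}U^jY
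\]
exists in $L^1$ for $Y\in L^1$ and $\theta\in\mathbb R$. On $L^2$, it is the projection onto the eigenspace $\{Y:UY=e^{i\theta}Y\}$. In particular, the $L^1$ limits
\[
a(\theta)=\lim_{T\to\infty}\frac1T\int_0^Te^{-i\theta s}N(ds)=\mathsf P_\theta\int_0^1e^{-i\theta s}N(ds)
\]
exist and satisfy $Ua(\theta)=e^{i\theta}a(\theta)$. Here integrals over $[0,T]$ and $[0,1]$ exclude the left endpoint. Since $L^2$ is separable, only countably many $\theta$ have $P(a(\theta)\ne0)>0$. The nonzero ones are the \emph{hidden frequencies} of $N$.

Let $\Gamma$ be the discrete group generated by the hidden frequencies, and let $G$ be its compact group of characters, with Haar probability $d\chi$. For $s\in\mathbb R$, let $\iota(s)\in G$ be the character $\theta\mapsto e^{i\theta s}$. Checking on trigonometric polynomials shows that $\iota(s)$, $0\le s\le T$, becomes equidistributed in $G$ as $T\to\infty$.

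\begin{theorem}
Suppose Assumption 2 holds, and let $t>0$.
\begin{enumerate}
\item[(a)] $d_\epsilon(t)\to0$ if and only if Condition D holds and $N$ has no hidden frequency.
\item[(b)] Under Condition D, there is a random probability density $\phi$ on $G$ with $\int_G\overline{\chi(\theta)}\phi(\chi)\,d\chi=a(\theta)/\ls$ for all $\theta\in\Gamma$, and
\[
d_\epsilon(t)\to\frac12\,\E\,\Big|\,\E\Big[\prod_{j=1}^{N_0(t)}\phi(\chi_j)\,\Big|\,N_0,\chi_1,\chi_2,\dots\Big]-1\Big|,
\]
where the $\chi_j$ are iid Haar distributed, and $(\chi_j)$, $N_0$, and $\phi$ are independent.
\end{enumerate}
\end{theorem}
\begin{proof}
Condition U implies $a(\theta)=0$ for $\theta\ne0$, so necessity in (a) follows from Theorem 1. Sufficiency is the case of (b) in which $G$ is trivial. We prove (b).

\emph{Step 1: small sets.} For each $\delta>0$ there is $\gamma>0$ such that, for every $J$,
\begin{equation}\label{fam}
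\limsup_{T\to\infty}\ \sup_{|B_1|,\dots,|B_J|\le\gamma}P\Big(\max_{j\le J}\mu_T(B_j)>\delta\Big)\le\delta.
\end{equation}
To see this, apply Condition D with $\delta'=\min(\delta,\ls\delta/8)$, and Lemma 2 with $\delta'$ and $r=0$ to each $B_j$. Outside an event of probability $\delta'+o_*(1)$, we get $\hat\mu(B_j)\le2\delta't/(\ls t/2)\le\delta/2$ for all $j$. Lemma 1(b) then gives \eqref{fam}.

\emph{Step 2: the density $\phi$.} Let $\Phi_T$ be the image of $\mu_T$ under $x\mapsto\iota(Tx)$. Its Fourier coefficients tend to $a(\theta)/\ls$ in probability. So $\Phi_T$ converges weakly, in probability, to a random probability measure $\Phi$ with these coefficients.

Fix a countable base of open sets in $G$ with null boundaries. Let $\mathcal O$ consist of their finite unions of Haar measure less than $\gamma$. For $O\in\mathcal O$ and large $T$, the set $\{x:\iota(Tx)\in O\}$ has measure at most $\gamma$. Apply \eqref{fam} and the portmanteau theorem to finite subfamilies of $\mathcal O$, and let these increase. This gives $P(\sup_{O\in\mathcal O}\Phi(O)>\delta)\le\delta$. Every compact null set lies in a member of $\mathcal O$. So the singular part of $\Phi$ has mass at most $\delta$ with probability at least $1-\delta$. Hence $\Phi$ has a density $\phi$ a.s.

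\emph{Step 3: the almost periodic part of $N$.} Let $\phi_n$ be the convolution of $\phi$ with the $n$th member of an approximate identity of non-negative trigonometric polynomials on $G$. Then $e_n\triangleq\E\int_G|\phi_n-\phi|\,d\chi\to0$. Put $\psi_n(s)=\phi_n(\iota(s))$. This is a finite linear combination of the functions $a(\theta)e^{i\theta s}$, so $U\psi_n(s)=\psi_n(s+1)$. Invariance and equidistribution give
\[
\E\int_0^1|\psi_n-\psi_m|\,ds=\E\int_G|\phi_n-\phi_m|\,d\chi.
\]
Hence there is a process $\psi\ge0$ with $U\psi(s)=\psi(s+1)$ and $\E\int_0^1|\psi-\psi_n|\,ds=e_n$. Passing to the limit in $n$ gives $\mathsf P_\theta\int_0^1e^{-i\theta s}\ls\psi(s)\,ds=a(\theta)$ for every real $\theta$.

Put $\Xi(ds)=N(ds)-\ls\psi(s)ds$. As $\mathsf P_{\theta+2\pi l}=\mathsf P_\theta$, we have $\mathsf P_\theta\int_0^1h\,d\Xi=0$ for $h(s)=e^{-i(\theta+2\pi l)s}$, $l\in\mathbb Z$. These functions span a dense subspace of $L^1$ of any finite measure on $(0,1]$, in particular of $\E N(ds)+\ls\E\psi(s)ds$. So $Y=\Xi(I)$ satisfies $\mathsf P_\theta Y=0$ for all $\theta$ and all intervals $I\subset(0,1]$. We claim that
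\begin{equation}\label{wm}
\sup_{|c_j|\le1}\E\Big|\frac1n\sum_{j<n}c_j\,\Xi(I+j)\Big|\to0.
\end{equation}
This is the Koopman--von Neumann splitting in $L^1$. Let $\mathcal K$ be the $\sigma$-algebra generated by the bounded eigenfunctions of $U$. Their linear span is a self-adjoint algebra orthogonal to $Y$, so $\E[Y|\mathcal K]=0$. Thus $Y$ is an $L^1$ limit of bounded variables $Z$ with $\E[Z|\mathcal K]=0$. Such a $Z$ is orthogonal to all eigenfunctions, so its spectral measure has no atoms. By Wiener's theorem,
\[
\E\Big|\frac1n\sum_{j<n}c_jU^jZ\Big|^2\le\frac2n\sum_{j<n}|\E(Z\,U^jZ)|\to0,
\]
and \eqref{wm} follows.

\emph{Step 4: fine scales.} For $h=2^{-l}$, let $\sigma^h$ be the function obtained by averaging $\sigma$ over each interval $(jh,(j+1)h]$. We claim that for each $\delta>0$ there is an integer $L$ with
\begin{equation}\label{fine}
\limsup_{h\downarrow0}\ \sup_{|\sigma|\le1}\E\Big|\int_0^L(\sigma-\sigma^h)\,dN\Big|\le8\delta\ls L.
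\end{equation}
Take $\gamma$ from Step 1 and $J\ge5/(\gamma\delta^2)$. Choose $L$ so large that the probability in \eqref{fam}, for $2^J$ sets and $T=L$, is at most $2\delta$, and $\E|N(L)-\ls L|\le\delta\ls L/2$.

If \eqref{fine} fails, there is a sequence of functions $\xi=\sigma-\sigma^h$, with $h\downarrow0$, each having $\E|\int_0^L\xi\,dN|>8\delta\ls L$. This sequence tends weakly to $0$ in $L^2(0,L)$. So it has members $\xi_1,\dots,\xi_J$ with $|\int_0^L\xi_i\xi_j\,ds|\le L/J$ for $i\ne j$. For $c\in\{-1,1\}^J$, the function $\bar\xi_c=J^{-1}\sum_jc_j\xi_j$ is bounded by $2$ and has mean square at most $5/J$ on $(0,L)$. Hence $|\bar\xi_c|>\delta$ on at most a fraction $\gamma$ of $(0,L)$. By the choice of $L$,
\[
\frac1J\sum_{j=1}^J\Big|\int_0^L\xi_j\,dN\Big|=\max_c\int_0^L\bar\xi_c\,dN\le3\delta N(L)
\]
with probability at least $1-2\delta$. The left side is always at most $2N(L)$, so its mean is at most $8\delta\ls L$. This contradiction proves \eqref{fine}.

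\emph{Step 5: conclusion.} Write $\sigma=\sigma^h+(\sigma-\sigma^h)$. Use \eqref{wm} for the first part. For the second, use \eqref{fine} on consecutive blocks of length $L$, together with $\E\int_0^1|\psi-\psi^h|\,ds\to0$ as $h\downarrow0$. We obtain
\[
\sup_{|\sigma|\le1}\E\Big|\frac1T\int_0^T\sigma\,d\Xi\Big|\to0.
\]
In particular, $\int_0^1\psi(Tx)\,dx\to1$ in $L^1$. Let $\nu_T$ have density proportional to $\psi(Tx)$ if this integral is at least $1/2$, and let $\nu_T=\ell$ otherwise. The hypotheses of Lemma 3 hold, so $2\Delta_k(T)-\|\E\nu_T^k-\ell^k\|\to0$.

Replacing the density of $\nu_T$ by the bounded function $\psi_n(Tx)$ changes the last norm by at most $ke_n+o(1)$. By equidistribution,
\[
\int_{[0,1]^k}\Big|\E\prod_{j=1}^k\psi_n(Tx_j)-1\Big|\,dx\to\int_{G^k}\Big|\E\prod_{j=1}^k\phi_n(\chi_j)-1\Big|\,d\chi_1\cdots d\chi_k.
\]
The right side is within $ke_n$ of the same expression with $\phi$ in place of $\phi_n$. Let $n\to\infty$ and apply Lemma 1(a).
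\end{proof}

By Corollary 1, Condition D is automatic if $N$ has a locally integrable mean intensity and the law of $\lambda$ is invariant under the unit shift. Thus tv convergence holds for every weakly mixing stationary process with a stationary intensity of finite mean, subcritical Hawkes processes included. If $\lambda$ is deterministic with period $1$, then $\phi$ is deterministic, and the limit is $\frac12\E|\prod_{j\le N_0(t)}\lambda(V_j)/\ls-1|$ with the $V_j$ iid uniform on $[0,1]$. So the formula in Theorem 2 of \citet{ZHG} has the right form for deterministic periodic rates.

\section{Asymptotic Refinements for the Total Variation Distance}
Under a bounded intensity, the quantity $\rho$ of Corollary 1 controls the error from both sides.
\begin{theorem}
Suppose $N$ has a predictable intensity $\lambda\le K$, where $K\ge\ls$. For each $t>0$ there is $C=C(K,t)$ such that
\[
C^{-1}\rho(t/\epsilon)^2-\epsilon\ \le\ d_\epsilon(t)\ \le\ C\big(\rho(t/\epsilon)+\sqrt\epsilon\,\big),\qquad0<\epsilon\le1.
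\]
Neither exponent of $\rho$ can be improved.
\end{theorem}
\begin{proof}
We work in the original time scale. Finite signed measures on finite configurations in $[0,T]$ form a commutative Banach algebra under superposition, which we write as multiplication. Let $\ee_s$ be the unit mass at the configuration $\{s\}$, and put $D_s=\ee_s-1$, so that $\|D_s\|=2$. Let $\mathcal L$ be the law of the retained points and $\mathcal P$ the Poisson law of rate $\epsilon\ls$. Then $2d_\epsilon(t)=\|\mathcal L-\mathcal P\|$, and
\begin{equation}\label{exp}
\mathcal L=\E\prod_{\tau_i\le T}(1+\epsilon D_{\tau_i})=\sum_{k\ge0}\epsilon^k\int_{S_k}D_{s_1}\cdots D_{s_k}\,\alpha_k(ds).
\end{equation}
Here $S_k=\{0<s_1<\dots<s_k\le T\}$, and $\alpha_k$ is the $k$th factorial moment measure of $N$, restricted to $S_k$. The series converges absolutely because $N$ is $K$-bounded, as in the proof of Corollary 1. The same formula with $(\ls)^kds$ in place of $\alpha_k$ gives $\mathcal P$. So $2d_\epsilon(t)\le\sum_{k\ge1}(2\epsilon)^k\|\alpha_k-(\ls)^kds\|$.

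Test against a function $F$ on $S_k$ with $|F|\le1$. First replace $N(ds_j)$ by $\lambda(s_j)ds_j$ for $j=k,k-1,\dots,1$. For fixed $s_{j+1},\dots,s_k$, the $j$th error is a factor bounded by $K^{k-j}$ times an integral $\int H\,dM$, where $H$ is predictable and $|H|\le\binom{N(T)}{j-1}$. By the martingale isometry, its total mean absolute value is at most
\[
\sqrt{KT}\,\Big\|\binom{N(T)}{j-1}\Big\|_2\,\frac{(KT)^{k-j}}{(k-j)!}.
\]
Now $(4\epsilon)^i\binom{N(T)}{i}\le(1+4\epsilon)^{N(T)}$, and $K$-boundedness gives $\E(1+4\epsilon)^{2N(T)}\le e^{24Kt}$. So these errors, weighted by $(2\epsilon)^k$ and summed over $j$ and $k$, total at most $4e^{14Kt}\sqrt{Kt\epsilon}$.

Next replace each $\lambda(s_j)$ by $\ls$, one at a time. Fixing the other coordinates shows that each replacement costs at most $2T\rho(T)(KT)^{k-1}/(k-1)!$. The weighted sum is at most $C\rho(T)$. This proves the upper bound.

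For the lower bound, take $B$, $V$, and $b$ as in \eqref{lower}, and put $\Lambda=\epsilon\int_B\lambda\,ds\le Kt$. Since $\E(\epsilon M(B))^2\le Kt\epsilon$, we have $\E(V-e^{-\Lambda/2})^2\le C\epsilon$. Also $|e^{-\Lambda/2}-e^{-b/2}|\ge\frac12e^{-Kt/2}|\Lambda-b|$. Then \eqref{lower} gives $\rho(T)^2\le C(d_\epsilon(t)+\epsilon)$.

Finally, let $N$ be doubly stochastic Poisson with $\lambda(s)=\ls(1+\zeta(1+s)^{-1/4})$, where $|\zeta|=1$. Then $\rho(T)$ is of exact order $\epsilon^{1/4}$. If $\zeta=1$, comparing the probabilities of no arrival shows that $d_\epsilon(t)$ is also of this order. If $\zeta$ is a fair random sign, then $\mathcal L=\mathcal P\cosh\big(\epsilon\ls\int_0^T(1+s)^{-1/4}D_s\,ds\big)$, so $d_\epsilon(t)=O(\epsilon^{1/2})$.
\end{proof}

More can be said for the Markov-modulated model of \citet{ZHG}. We do not need their continuity assumption on $f$.
\begin{assumption}
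Given a measurable Markov process $X$ with $X(0)=x$, the process $N$ is Poisson with intensity $f(X(s))$, where $f\ge0$ is bounded and measurable. The semigroup $(P_s)$ of $X$ is $v$-geometrically ergodic: there are $v\ge1$, an invariant probability $\pi$ with $\pi(v)<\infty$, and constants $c,\alpha>0$ such that $|P_sh-\pi(h)|\le ce^{-\alpha s}v$ whenever $|h|\le v$. Also $\ls=\pi(f)>0$.
\end{assumption}
Put $f_c=f-\ls$ and
\[
m(s)=P_sf_c(x),\quad R(s)=\pi(f_cP_sf_c),\quad g(x)=\int_0^\infty m(s)\,ds,\quad\sigma^2=2\int_0^\infty R(s)\,ds.
\]
Both $m$ and $R$ decay exponentially. For finite state spaces, the first order asymptotics in part (b) below go back to \citet{DK}.
\begin{theorem}
Suppose Assumption 3 holds.
\begin{enumerate}
\item[(a)] There is a constant $C$ such that $d_\epsilon(t)\le C\epsilon(1+t)$ for all $\epsilon$ and $t$.
\item[(b)] For fixed $t$, as $\epsilon\downarrow0$,
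\[
\frac{2d_\epsilon(t)}{\epsilon}\to\int_0^\infty|m(s)|\,ds+t\int_0^\infty|R(s)|\,ds+\E\Big|g(x)+\sigma^2\Big(\frac{N_0(t)}{\ls}-\frac t2\Big)\Big|.
\]
\item[(c)] If $\epsilon\downarrow0$ and $\epsilon t\to\beta\in(0,\infty)$, then
\[
d_\epsilon(t)\to\frac12\,\E\Big|e^{-\beta\sigma^2/2}\prod_j\Big(1+\frac{R(\gamma_j)}{(\ls)^2}\Big)-1\Big|,
\]
where the $\gamma_j$ are the points of a Poisson process on $(0,\infty)$ of rate $\beta(\ls)^2$.
\end{enumerate}
\end{theorem}
\begin{proof}
Conditioning on $X$ gives
\[
\mathcal L=\mathcal P\,\E\exp\Big(\epsilon\int_0^Tf_c(X(s))D_s\,ds\Big)=\mathcal P\sum_{k\ge0}\epsilon^k\int_{S_k}m_k(s)D_{s_1}\cdots D_{s_k}\,ds,
\]
where $m_k(s)=(P_{s_1}f_cP_{s_2-s_1}f_c\cdots P_{s_k-s_{k-1}}f_c)(x)$. Write $P_s=\Pi+Q_s$, with $\Pi h=\pi(h)$, and expand $m_k$ into $2^k$ words in $\Pi$ and $Q$. Since $\pi(f_c)=0$, a word vanishes unless each $\Pi$ is immediately followed by a $Q$. So a nonzero word with $b$ letters $\Pi$ has $k\ge2b$.

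In the $v$-weighted supremum norm, $\Pi$ is bounded and $\|Q_s\|\le ce^{-\alpha s}$. The $b$ time increments that carry a $\Pi$ range over a set of volume at most $T^b/b!$. Hence the words with given $k$ and $b$ contribute a measure of norm at most
\begin{equation}\label{words}
(C\epsilon)^kT^b/b!=(C\epsilon)^{k-b}(Ct)^b/b!.
\end{equation}
For $C\epsilon\le1/2$, the sum over $k>2b$ is at most $2C\epsilon e^{C^2\epsilon t}$, and the sum over $k=2b\ge2$ is at most $e^{C^2\epsilon t}-1$. As $d_\epsilon(t)\le1$, this proves (a).

The word $\Pi Q$ contributes $\mathcal R=\epsilon^2\int_{S_2}R(u-s)D_sD_u\,ds\,du$. Expanding $D_sD_u$ and using the decay of $R$, we find that
\begin{equation}\label{pair}
\mathcal R=\mathcal R_2-\epsilon^2\sigma^2\int_0^T\ee_s\,ds+\frac{\epsilon t\sigma^2}2+O(\epsilon^2),\qquad\mathcal R_2=\epsilon^2\int_{S_2}R(u-s)\ee_s\ee_u\,ds\,du,
\end{equation}
uniformly in $t$. By the Mecke formula, $\mathcal P\int h(s)\ee_{s_1}\cdots\ee_{s_j}ds$ has density $(\epsilon\ls)^{-j}\sum h$ with respect to $\mathcal P$. The sum is over ordered $j$-tuples of distinct points of the configuration $\omega$.

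For (b), \eqref{words} shows that all nonempty words other than $Q$ and $\Pi Q$ contribute $O(\epsilon^2)$. So, up to $O(\epsilon^2)$ in $L^1(\mathcal P)$, the density of $\mathcal L-\mathcal P$ is $W_1-\epsilon W_2$, where
\[
W_1=\frac1{\ls}\sum_{s\in\omega}m(s)+\frac1{(\ls)^2}\sum_{s<u\in\omega}R(u-s),\qquad W_2=g(x)+\sigma^2\Big(\frac{\#\omega}{\ls}-\frac t2\Big).
\]
Truncate $m$ and $R$ in $W_1$ to $[0,L]$. This changes $\epsilon^{-1}W_1$ by at most $\int_L^\infty(|m|+t|R|)\,ds$ in $L^1(\mathcal P)$. After truncation, $W_1$ has a nonzero term with probability $O(\epsilon)$, and the expected number of pairs of distinct nonzero terms is $O(\epsilon^2)$. Thus $\epsilon^{-1}\E|W_1|\to\int_0^L(|m|+t|R|)\,ds$. The law of $W_2$ does not depend on $\epsilon$, so $\E[|W_2|;W_1\ne0]\to0$. The two $L^1$ norms therefore add in the limit. Letting $L\to\infty$ proves (b).

For (c), the words with $k>2b$ contribute $O(\epsilon)$. The word $(\Pi Q)^b$ has value $\prod_iR(s_{2i}-s_{2i-1})$. Its contribution differs from $\mathcal R^b/b!$ only through overlapping intervals $(s_{2i-1},s_{2i})$, which account for $O(1/T)$ in norm for each $b$. By \eqref{words} and dominated convergence, $\mathcal L=\mathcal P\exp(\mathcal R)+o(1)$.

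The density of $\mathcal P\epsilon^2\int_0^T\ee_s\,ds$ is $\epsilon\,\#\omega/\ls$, which tends to $\beta$ in $L^1(\mathcal P)$. So \eqref{pair} gives $\|\mathcal P(\mathcal R-\mathcal R_2+\beta\sigma^2/2)\|\to0$. Since $\mathcal R$ and $\mathcal R_2$ are bounded in norm,
\[
\mathcal L=e^{-\beta\sigma^2/2}\,\mathcal P\exp(\mathcal R_2)+o(1).
\]
The right side (uniformly in $\epsilon$) and the asserted limit are both continuous functions of $R\in L^1(0,\infty)$. We may therefore evaluate the limit assuming that $R$ is continuous and supported in $[0,L]$.

The density of $\mathcal P\exp(\mathcal R_2)$ is the sum, over all collections of disjoint pairs $s<u$ in $\omega$, of $\prod R(u-s)/(\ls)^2$. With probability $1-O(\epsilon)$, no three points lie in an interval of length $2L$. The density then equals $\prod(1+R(\text{gap})/(\ls)^2)$, the product being over the gaps between consecutive points. These gaps are drawn from an iid exponential sequence of rate $\epsilon\ls$, and there are $(1+o(1))\ls t$ of them in probability. So the gaps below $L$ converge in law to the $\gamma_j$ below $L$, and the density converges in law to the product in (c).

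The density is dominated by the one built from $|R|$, which also converges in law. The mean of the latter tends to $\exp(\beta\int|R|)$, the mean of its limit. This gives uniform integrability, and (c) follows.
\end{proof}

The limit in (c) is the tv distance between Poisson processes on $(0,\infty)$ with intensities $\beta(\ls)^2$ and $\beta((\ls)^2+R)$. It is positive unless $R=0$ a.e. Apart from that case, (a), (c), and monotonicity in $t$ show that the constant rate approximation is valid in total variation over $[0,t_\epsilon]$ precisely when $\epsilon t_\epsilon\to0$.

\begin{thebibliography}{99}
\bibitem[Alon et~al.(2003)]{AFKK} Alon, N., W. Fernandez de la Vega, R. Kannan, M. Karpinski. 2003. Random sampling and approximation of MAX-CSPs. \emph{J. Comput. System Sci.} 67, 212--243.
\bibitem[Bapst and Coja-Oghlan(2016)]{BC} Bapst, V., A. Coja-Oghlan. 2016. Harnessing the Bethe free energy. \emph{Random Structures Algorithms} 49, 694--741.
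\bibitem[Barbour and Brown(1992)]{BB} Barbour, A. D., T. C. Brown. 1992. Stein's method and point process approximation. \emph{Stochastic Process. Appl.} 43, 9--31.
\bibitem[Brown(1983)]{Br} Brown, T. C. 1983. Some Poisson approximations using compensators. \emph{Ann. Probab.} 11, 726--744.
\bibitem[Di Masi and Kabanov(1995)]{DK} Di Masi, G. B., Yu. M. Kabanov. 1995. A first order approximation for the convergence of distributions of the Cox processes with fast Markov switchings. \emph{Stochastics Stochastics Rep.} 54, 211--219.
\bibitem[Joffe(1974)]{Jo} Joffe, A. 1974. On a set of almost deterministic $k$-independent random variables. \emph{Ann. Probab.} 2, 161--162.
\bibitem[Kabanov et~al.(1983)]{KLS} Kabanov, Yu. M., R. Sh. Liptser, A. N. Shiryaev. 1983. Weak and strong convergence of the distributions of counting processes. \emph{Theory Probab. Appl.} 28, 303--336.
\bibitem[Kallenberg(1975)]{Kal} Kallenberg, O. 1975. Limits of compound and thinned point processes. \emph{J. Appl. Probab.} 12, 269--278.
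\bibitem[Krengel(1985)]{Kr} Krengel, U. 1985. \emph{Ergodic Theorems}. De Gruyter, Berlin.
\bibitem[Schuhmacher(2009)]{Sch} Schuhmacher, D. 2009. Distance estimates for dependent thinnings of point processes with densities. \emph{Electron. J. Probab.} 14, 1080--1116.
\bibitem[Zheng et~al.(2018)]{ZHG} Zheng, Z., H. Honnappa, P. W. Glynn. 2018. Approximating systems fed by Poisson processes with rapidly changing arrival rates. arXiv:1807.06805. Journal version: \emph{Oper. Res.} 69 (2021), 1566--1574.
\end{thebibliography}
\end{document}
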